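\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Rough oscillatory singular integrals]{The weak-$L^1$ endpoint and sparse bounds for rough oscillatory singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the oscillatory singular integrals
\[
T_{P,\Omega}f(x)=\mathrm{p.v.}\int_{\R^d}\e^{\ii P(x,y)}\frac{\Omega(x-y)}{|x-y|^d}f(y)\dd y,
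\]
where $P$ is a real polynomial and $\Omega\in L\log L(S^{d-1})$ has mean zero, are of weak type $(1,1)$, and so are their maximal truncations. The bounds are independent of the coefficients of $P$. This extends the theorems of Chanillo and Christ for smooth $\Omega$ and of Seeger for $P=0$. For bounded $\Omega$ we obtain domination by sparse forms with $(1,p)$ averages, and hence weighted endpoint estimates. If $\Omega$ is also odd, the sparse bound for $T_{P,\Omega}$ persists when the phase is polynomial in $x$ and only measurable in $y$. The main new tool is a localized estimate for the high frequencies of a rough kernel which is uniform over all polynomial modulations.
\end{abstract}
\maketitle

\section{Introduction and main results}

The endpoint behavior of a singular integral can be encoded in a bound by positive forms. For $1\le p<\infty$ set
\[
\mathsf S_p(f,g):=\sup_{\mathcal S}\sum_{Q\in\mathcal S}|Q|\la f\ra_{1,Q}\la g\ra_{p,Q},
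\qquad \la f\ra_{p,Q}:=\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{\frac1p}.
\]
The supremum runs over the \emph{sparse} collections of cubes, those for which there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|\ge\eta|Q|$. The value of $\eta=\eta(d)>0$ only affects constants. An estimate $|\la Tf,g\ra|\lesssim\mathsf S_p(f,g)$ implies that $T$ is of weak type $(1,1)$ \cite[Appendix B]{CCDO}. Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} derived such estimates for rough homogeneous singular integrals from inequalities localized to a stopping collection of cubes.

In this article we apply their method to singular integrals which are both rough and oscillatory. Let $d\ge2$, let $\Omega$ be homogeneous of degree zero and integrable on $S^{d-1}$, and let $P$ be a real polynomial on $\R^d\times\R^d$ of degree at most $D$. We study the operator $T_{P,\Omega}$ of the abstract and its maximal truncation
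\[
T^*_{P,\Omega}f(x):=\sup_{0<r_1<r_2}\Big|\int_{r_1<|x-y|<r_2}\e^{\ii P(x,y)}\frac{\Omega(x-y)}{|x-y|^d}f(y)\dd y\Big|.
\]
When $P=0$ we write $T_\Omega$ and $T_\Omega^*$.

For smooth $\Omega$ of mean zero, Ricci and Stein \cite{RS} proved $L^t$ bounds, $1<t<\infty$, that depend on $P$ only through $D$. Chanillo and Christ \cite{CC} proved the weak-$L^1$ bound with the same uniformity. Weighted and sparse versions are due to Sato \cite{Sato}, Lacey and Spencer \cite{LS}, and Krause and Lacey \cite{KL}. For rough $\Omega$ and $P=0$, the weak-$L^1$ bound goes back to Christ and Rubio de Francia \cite{CR} and Hofmann \cite{Hof} in low dimensions, and to Seeger \cite{Seeger} in all dimensions. Maximal truncations were treated recently by Lai \cite{Lai} and Wu \cite{Wu}.

When roughness and oscillation are both present, $L^t$ bounds for $t>1$ have been known since the work of Lu and Zhang \cite{LZ} and Jiang and Lu \cite{JL}; see \cite{CSS} for sparse and weighted bounds in that range. To our knowledge, the endpoint $t=1$ has remained open, even for bounded $\Omega$. The criteria of \cite{DL,LX} cover kernels $\Omega(x-y)K(x,y)$ with $K$ a standard kernel, which $\e^{\ii P(x,y)}|x-y|^{-d}$ in general is not.

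The two theories do not combine directly. The argument of \cite{CC} integrates by parts against the phase. A rough kernel centered at $y$ is, however, an arbitrary function of the ray issuing from $y$, and it can cancel any phase which is nearly constant along these rays. The argument of \cite{Seeger} relies on the frequency localization of the kernel, which the factor $\e^{\ii P}$ destroys.

\subsection{Main results}
Our first theorem settles the endpoint problem.

\begin{theorem}\label{thm1}
Let $\Omega\in L\log L(S^{d-1})$ have mean zero. There is a constant $C=C(d,D,\Omega)$ such that, for every real polynomial $P$ of degree at most $D$,
\[
\|T^*_{P,\Omega}f\|_{L^{1,\infty}(\R^d)}\le C\|f\|_{L^1(\R^d)}.
\]
In particular, $T_{P,\Omega}f$ exists almost everywhere for $f\in L^1(\R^d)$ and obeys the same bound.
\end{theorem}

The last assertion follows from the first by density of test functions. Already for $P=0$, the class $L\log L$ cannot be replaced by an Orlicz class of growth $o(u\log u)$ \cite{WZ}.

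\begin{theorem}\label{thm2}
Let $\Omega\in L^\infty(S^{d-1})$ have mean zero. There is a constant $C=C(d,D)$ such that, for every real polynomial $P$ of degree at most $D$ and all bounded, compactly supported $f,g$,
\[
\la T^*_{P,\Omega}f,|g|\ra\le\frac{Cp}{p-1}\|\Omega\|_\infty\,\mathsf S_p(f,g),\qquad 1<p<\infty.
\]
\end{theorem}

\begin{corollary}
For such $\Omega$, the operator $T^*_{P,\Omega}$ maps $L^1(w)$ to $L^{1,\infty}(w)$ if $w\in A_1$, and is bounded on $L^t(w)$ if $1<t<\infty$ and $w\in A_t$. The bounds are independent of the coefficients of $P$.
\end{corollary}

\begin{proof}
By \cite{FN}, a sparse bound with exponents $(1,p)$ gives these estimates for the weights which also satisfy a reverse H\"older inequality, whose exponent tends to $1$ as $p\to1$. Every Muckenhoupt weight qualifies once $p$ is close enough to $1$.
\end{proof}

Our main estimate does not use the dependence of $P$ on $y$. It therefore also applies to the rough polynomial Carleson operator
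\[
\mathcal C_\Omega g(y):=\sup_{\deg q\le D}\ \sup_{0<r_1<r_2}\Big|\int_{r_1<|x-y|<r_2}\e^{\ii q(x)}\frac{\Omega(x-y)}{|x-y|^d}g(x)\dd x\Big|,
\]
where $q$ ranges over real polynomials.

\begin{theorem}\label{thm3}
Let $\Omega\in L^\infty(S^{d-1})$ be odd and $1<p<\infty$. For all bounded, compactly supported $f,g$,
\[
\la|f|,\mathcal C_\Omega g\ra\le C(d,D,p)\|\Omega\|_\infty\,\mathsf S_p(f,g).
\]
Consequently, the truncations of $T_{P,\Omega}$ are of weak type $(1,1)$, uniformly over all real phases $P(x,y)$ which are polynomials of degree at most $D$ in $x$ with coefficients measurable in $y$.
\end{theorem}

\subsection{The method and the plan of the article}
We take the following scheme from \cite{CCDO}. One fixes a stopping collection and sorts the operator according to the gap $j$ between the scale of the kernel and the scale of the stopping cube. An estimate that decays in $j$, interpolated with a trivial one, then gives a sparse bound with an $L^1$ average.

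In \cite{CCDO} the decay for $T_\Omega$ uses the mean zero of the bad functions. Here it comes from the kernel and the phase. We enlarge the stopping cubes until the phase oscillates on them, and split the kernel into a smooth part and a high frequency part. The smooth part is handled as in \cite{CC}.

The new ingredient is Lemma \ref{lemH}, which gives decay for the high frequency part under \emph{any} polynomial modulation. It rests on a dichotomy. A polynomial which varies along the rays from $y$ cannot be canceled by two homogeneous functions with different vertices. If it does not vary, we can integrate by parts along these rays, outside a small set of directions which we count as in \cite{Seeger}. For maximal truncations we use the Rademacher--Menshov inequality, following \cite{KL,DHL}.

Section \ref{sec2} removes the scales at which the phase does not oscillate and states the localized estimate, Proposition \ref{prop}. Section \ref{sec3} deduces Theorems \ref{thm1} and \ref{thm2}. The proposition is proved in Sections \ref{sec4} and \ref{sec5}, and Theorem \ref{thm3} in Section \ref{sec6}.

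\subsection*{Notation}
We assume $D\ge2$. Implicit constants, and the small constants $c,c_0,c_1>0$, depend only on $d$ and $D$. We write $p'=p/(p-1)$. The standard dyadic lattice is $\mathcal D$. A cube $Q\in\mathcal D$ has center $c_Q$, sidelength $\ell(Q)=2^{s_Q}$, and $j$-th ancestor $Q^{(j)}$. The Hardy--Littlewood maximal operator is $\mathrm M$, and
\[
\mathrm M_\Omega f(x):=\sup_{r>0}r^{-d}\int_{|y|<r}|\Omega(y)f(x-y)|\dd y.
\]

We freely use the equivalence of norms on polynomials of bounded degree, in particular Markov's inequality. We also use two standard estimates for a real polynomial $q=\sum q_\alpha x^\alpha$ of degree at most $n$ on the unit ball $B$, see \cite[Section 2]{SW}:
\begin{align}
|\{x\in B:|q(x)|\le\sigma\|q\|_{L^\infty(B)}\}|&\le C_{d,n}\,\sigma^{1/n}\qquad(q\neq0),\label{sublevel}\\
\Big|\int_B\e^{\ii q}\Psi\Big|&\le C_{d,n}\|\Psi\|_{C^1}\Big(\sum_{\alpha\ne0}|q_\alpha|\Big)^{-1/n}.\label{vdc}
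\end{align}

\section{A localized estimate for oscillatory kernels}\label{sec2}

\subsection{Decomposition into scales}
Fix a smooth nonincreasing function $\zeta$ which equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. Set
\[
\psi(x):=\frac{\zeta(|x|)-\zeta(2|x|)}{|x|^d},\qquad K_s(x):=2^{-sd}\Omega(x)\psi(2^{-s}x),\quad s\in\mathbb Z.
\]
Then $\sum_sK_s(x)=\Omega(x)|x|^{-d}$, and $K_s$ is supported in $2^{s-3}\le|x|\le2^{s-1}$. Define
\[
T_sf(x):=\int\e^{\ii P(x,y)}K_s(x-y)f(y)\dd y,\qquad T_Qf:=T_{s_Q}(f\one_Q).
\]
Note that $T_Qf$ is supported in $3Q$. For $\mathcal F\subset\mathcal D$ let
\[
T^*_{\mathcal F}f:=\sup_{\mu<\nu}\Big|\sum_{Q\in\mathcal F,\ \mu<s_Q\le\nu}T_Qf\Big|.
\]
The smooth truncations $\sum_{\mu<s\le\nu}K_s$ are averages of sharp truncations. Conversely,
\begin{equation}\label{smooth}
T^*_{P,\Omega}f\le T^*_{\mathcal D}f+C\,\mathrm M_\Omega f.
\end{equation}

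We use the following known results for $P=0$.
\begin{itemize}
\item[(a)] If $\Omega\in L\log L(S^{d-1})$, then $\mathrm M_\Omega$ is of weak type $(1,1)$ \cite{CR}. If moreover $\Omega$ has mean zero, so is $T_\Omega^*$ \cite{Lai}.
\item[(b)] If $\Omega$ is bounded with mean zero and $1<p<\infty$, then $\la T^*_\Omega f,|g|\ra\lesssim p'\|\Omega\|_\infty\mathsf S_p(f,g)$ \cite{Wu}. We also recall the standard bound $\la\mathrm Mf,|g|\ra\lesssim\mathsf S_1(f,g)$.
\end{itemize}

\begin{remark}
The preprints \cite{Lai,Wu} are needed only for maximal truncations. For fixed $\mu,\nu$, the analogues of (a) and (b) for the kernel $\sum_{\mu<s\le\nu}K_s$ hold uniformly by \cite{Seeger} and \cite{CCDO}. With these as input, our argument gives the bounds of Theorems \ref{thm1} and \ref{thm2} for $T_{P,\Omega}$ itself.
\end{remark}

\subsection{The scales without oscillation}
If $\nabla_x\nabla_yP\equiv0$, then $P(x,y)=u(x)+v(y)$, and Theorems \ref{thm1} and \ref{thm2} reduce to (a) and (b). We assume otherwise and set
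\[
\Delta(Q):=\ell(Q)^2\sup_{3Q\times3Q}|\nabla_x\nabla_yP|>0.
\]
Since $P$ is a polynomial,
\begin{equation}\label{growth}
4\Delta(Q)\le\Delta(Q^{(1)})\lesssim\Delta(Q).
\end{equation}
Let $\mathcal R$ be the collection of maximal dyadic cubes with $\Delta(R)\le1$. It is a locally finite partition of $\R^d$, and $\Delta(R)\gtrsim1$ for $R\in\mathcal R$. The strict ancestors of these cubes form the collection
\[
\mathcal H:=\{Q\in\mathcal D:\Delta(Q)>1\}.
\]

Suppose $R,R'\in\mathcal R$, $3R\cap3R'\ne\varnothing$ and $\ell(R')\le\ell(R)$. Then $3R'\subset9R$, so $1\lesssim\Delta(R')\lesssim(\ell(R')/\ell(R))^2$, and the two sidelengths are comparable. Hence $\mathcal R$ splits into $O(1)$ subcollections, in each of which the cubes $3R$ are pairwise disjoint.

\begin{lemma}\label{lemlocal}
The operator $T^*_{\mathcal D\setminus\mathcal H}$ satisfies the estimates of Theorems \ref{thm1} and \ref{thm2}.
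\end{lemma}

\begin{proof}
For $R\in\mathcal R$, $y\in R$ and $x\in3R$ we have
\[
P(x,y)=P(x,c_R)+v_R(y)+O\big(|x-y|/\ell(R)\big),\qquad v_R(y):=P(y,y)-P(y,c_R).
\]
Indeed, the remainder is a mixed second difference of $P$, and $\Delta(R)\le1$. With $f_R=\e^{\ii v_R}f\one_R$ this gives
\[
T^*_{\mathcal D\setminus\mathcal H}f(x)\lesssim\sum_{R\in\mathcal R}\one_{3R}(x)\Big(T^*_\Omega f_R(x)+\frac1{\ell(R)}\int_R\frac{|\Omega(x-y)|}{|x-y|^{d-1}}|f(y)|\dd y\Big).
\]
The sum of the integral terms has $L^1$ norm $\lesssim\|\Omega\|_1\|f\|_1$. For bounded $\Omega$ it is also $\lesssim\|\Omega\|_\infty\mathrm Mf$. The weak type bound now follows from (a) and the bounded overlap of the cubes $3R$.

For the sparse bound we may assume $p\le2$. Apply (b) to $f_R$ and $g\one_{3R}$, obtaining a sparse collection $\mathcal S_R$ whose cubes all meet $R$. By sparseness, $\mathcal S_R$ has $O(1)$ cubes of sidelength comparable to $2^k\ell(R)$ for each $k\ge0$. The cubes larger than $R$ therefore contribute at most
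\[
C\sum_{k\ge0}2^{-kd/p}|3R|\la f\ra_{1,3R}\la g\ra_{p,3R}.
\]
The other cubes lie in $3R$. As $R$ runs over a subcollection with disjoint triples, these smaller cubes form a sparse collection, and so do the cubes $3R$. This proves the lemma.
\end{proof}

\subsection{The statement}
Let $\mathcal L$ be a finite collection of pairwise disjoint dyadic cubes. We call $b$ \emph{admissible} for $\mathcal L$ if
\[
b=\sum_{L\in\mathcal L}b_L,\qquad b_L=b\one_L,\qquad\|b_L\|_1\le|L|.
\]
We write $b_s=\sum_{s_L=s}b_L$ and define, for $j\ge1$,
\[
U_jb:=\sup_{\mu<\nu}\Big|\sum_{\mu<s\le\nu}T_sb_{s-j}\Big|.
\]

\begin{proposition}\label{prop}
Let $|\Omega|\le1$, and suppose that $L^{(1)}\in\mathcal H$ for every $L\in\mathcal L$. If $b$ is admissible and $j\ge1$, then $U_jb\le U'+U''$, where
\[
\|U'\|_2^2+\|U''\|_1\lesssim2^{-c_0j}\|b\|_1.
\]
\end{proposition}

No cancellation is required of $\Omega$ or of $b$.

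\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

By \eqref{smooth}, (a), (b) and Lemma \ref{lemlocal}, it suffices to estimate $T^*_{\mathcal H}$. We may take $f$ bounded with compact support. Theorem \ref{thm1} then extends to $L^1$ by first confining the truncation radii to a compact subset of $(0,\infty)$.

\subsection{Proof of Theorem \ref{thm1}}
By homogeneity, it is enough to bound the measure of $\{T^*_{\mathcal H}f>1\}$ by $C\|f\|_1$. Let $\mathcal Q$ be the collection of maximal dyadic cubes with $\la f\ra_{1,Q}>1$. The set $E=\bigcup_{Q\in\mathcal Q}3Q$ has measure at most $3^d\|f\|_1$.

Let $\mathcal L$ consist of the maximal elements of $\mathcal Q\cup\mathcal R$ which meet the support of $f$. Each of them contains a cube of $\mathcal R$. Hence $\mathcal L$ is finite, and all strict ancestors of its cubes are in $\mathcal H$. Moreover, $b=2^{-d}f$ is admissible for $\mathcal L$. A cube of $\mathcal H$ which meets the support of $f$ is either contained in a cube of $\mathcal Q$ or is a strict ancestor of some $L\in\mathcal L$. Therefore
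\[
T^*_{\mathcal H}f\le2^d\sum_{j\ge1}U_jb\qquad\text{outside }E.
\]

In the $j$-th term, split $\Omega$ at height $2^{c_0j/4}$. Apply Proposition \ref{prop} to the bounded part and Young's inequality to the remainder. This gives $U_jb\le V_j'+V_j''$ with
\[
\|V_j'\|_2\lesssim2^{-c_0j/4}\|f\|_1^{1/2},\qquad
\|V_j''\|_1\lesssim\Big(2^{-c_0j/2}+\int_{\{|\Omega|>2^{c_0j/4}\}}|\Omega|\Big)\|f\|_1,
\]
the last integral being over $S^{d-1}$. Both bounds are summable in $j$, because $\Omega\in L\log L$. Chebyshev's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{thm2}}
We begin with the interpolation step.

\begin{lemma}\label{leminterp}
Let $Q_0\in\mathcal D$ and $j\ge1$. Let $\mathcal L$ be a collection of disjoint dyadic cubes such that $L^{(j)}\subset Q_0$ and $\la g\ra_{p,3L^{(j)}}^p\lesssim1$ for all $L\in\mathcal L$. If
\[
|U|\lesssim2^{-dj}\sum_{L\in\mathcal L}\one_{3L^{(j)}},\qquad\|U\|_1\lesssim2^{-cj}|Q_0|,
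\]
then $\la|U|,|g|\ra\lesssim2^{-cj/p'}|Q_0|$.
\end{lemma}

\begin{proof}
Let $\lambda=2^{cj/p}$. The set $\{|g|\le\lambda\}$ contributes $\lesssim\lambda2^{-cj}|Q_0|$. On its complement $|g|\le\lambda^{1-p}|g|^p$, so the contribution is
\[
\lesssim\lambda^{1-p}\sum_{L}|L|\la g\ra^p_{p,3L^{(j)}}\lesssim\lambda^{1-p}|Q_0|.
\]
Both bounds equal $2^{-cj/p'}|Q_0|$.
\end{proof}

Assume $|\Omega|\le1$. For $Q_0\in\mathcal D$, let $\mathcal Q(Q_0)$ be the collection of maximal dyadic cubes $Q\subset Q_0$ such that
\begin{equation}\label{stop}
\la f\ra_{1,Q}>C_d\la f\ra_{1,Q_0}\quad\text{or}\quad\la g\ra^p_{p,3Q}>C_d\la g\ra^p_{p,3Q_0}.
\end{equation}
By the maximal theorem, we can choose $C_d$ so that these cubes have total measure at most $|Q_0|/2$. Let $\mathcal H(Q_0)$ be the finite collection of cubes of $\mathcal H$ contained in $Q_0$. We claim that
\begin{equation}\label{iter}
\la T^*_{\mathcal H(Q_0)}f,|g|\ra\le Cp'|Q_0|\la f\ra_{1,Q_0}\la g\ra_{p,3Q_0}+\sum_{Q\in\mathcal Q(Q_0)}\la T^*_{\mathcal H(Q)}f,|g|\ra.
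\end{equation}

We may assume that $Q_0\in\mathcal H$ and that both averages equal $1$. Let $\mathcal L$ consist of the maximal elements among $\mathcal Q(Q_0)$ and the cubes of $\mathcal R$ inside $Q_0$. This is a finite partition of $Q_0$. The strict ancestors of its cubes inside $Q_0$ belong to $\mathcal H$ and satisfy neither condition in \eqref{stop}. Hence
\[
b^j:=(2^dC_d)^{-1}\sum_{L\in\mathcal L,\ L^{(j)}\subset Q_0}f\one_L
\]
is admissible, and
\[
T^*_{\mathcal H(Q_0)}f\le2^dC_d\sum_{j\ge1}U_jb^j+\sum_{Q\in\mathcal Q(Q_0)}T^*_{\mathcal H(Q)}f.
\]
The function $U_jb^j$ is supported in $3Q_0$. Proposition \ref{prop} and the Cauchy--Schwarz inequality give $\|U_jb^j\|_1\lesssim2^{-c_0j/2}|Q_0|$. The pointwise hypothesis of Lemma \ref{leminterp} follows from $|K_s|\lesssim2^{-sd}$. Since $\sum_j2^{-c_0j/(2p')}\lesssim p'$, we obtain \eqref{iter}.

The iteration of \eqref{iter} terminates, because $\mathcal H(Q_0)$ is finite. It selects a sparse collection of cubes $Q$, whose triples $3Q$ are again sparse. Thus
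\[
\la T^*_{\mathcal H(Q_0)}f,|g|\ra\lesssim p'\,\mathsf S_p(f,g).
\]
Finally, split $f$ according to the $2^d$ orthants, let $Q_0$ increase to each orthant, and use monotone convergence. \qed

\section{Proof of Proposition \ref{prop}}\label{sec4}

Throughout this section and the next, $|\Omega|\le1$ and $j\ge1$ is fixed. Let $\varphi\ge0$ be smooth, with integral $1$ and support in $|x|\le\frac12$. Set $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$ and
\[
\eps:=2^{-j/(2D)},\qquad S^j_s:=K_s*\varphi_{\eps2^s},\qquad H^j_s:=K_s-S^j_s.
\]
These kernels are supported in $|x|\le2^s$, and
\begin{equation}\label{size}
|S_s^j|+|H_s^j|\lesssim2^{-sd},\qquad|\nabla S_s^j|\lesssim\eps^{-1}2^{-s(d+1)}.
\end{equation}
For $G\in\{S,H\}$ define
\[
\mathsf G_jb(x):=\sum_s\int\e^{\ii P(x,y)}G^j_s(x-y)b_{s-j}(y)\dd y.
\]
We write $\mathsf G_j^S$ and $\mathsf G_j^H$ for the two cases.

\begin{lemma}\label{lemS}
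Under the hypotheses of Proposition \ref{prop}, $\|\mathsf G^S_jb\|_2^2\lesssim2^{-cj}\|b\|_1$.
\end{lemma}

\begin{lemma}\label{lemH}
Let $P(x,y)$ be a real polynomial of degree at most $D$ in $x$, with coefficients measurable in $y$. If $b$ is admissible for any collection $\mathcal L$, then $\|\mathsf G^H_jb\|_2^2\lesssim2^{-cj}\|b\|_1$.
\end{lemma}

We first deduce the proposition from these lemmas.

\subsection{Maximal truncations}
Suppose first that $\|b_L\|_1\ge|L|/2$ for all $L\in\mathcal L$. For $Q\in\mathcal G:=\{L^{(j)}:L\in\mathcal L\}$ put $u_Q=T_Qb_{s_Q-j}$. Multiplying the pieces $b_L$ by signs or by zero preserves admissibility. The two lemmas therefore give
\begin{equation}\label{signs}
\Big\|\sum_{Q\in\mathcal G}\epsilon_Qu_Q\Big\|_2^2\lesssim2^{-cj}\|b\|_1\qquad\text{for all }\epsilon_Q\in\{-1,0,1\}.
\end{equation}

By the three lattice theorem \cite{LN}, $\mathcal G$ splits into $3^d$ classes, in each of which any two triples $3Q$ are nested or disjoint. We treat one class at a time. Let $n(Q)$ be the number of cubes $Q'$ in the class with $3Q'\supset3Q$, and put $v_n=\sum_{n(Q)=n}u_Q$. At each point $x$, a sum $\sum_{s_Q>\mu}u_Q(x)$ is a partial sum of $\sum_nv_n(x)$. With $N=2^{(d+1)j}$, the contribution of the class to $U_jb$ is thus at most $U'+U''$, where
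\[
U':=2\max_{n\le N}\Big|\sum_{m\le n}v_m\Big|,\qquad U'':=2\sum_{n(Q)>N}|u_Q|.
\]

Every initial segment of $\{1,\dots,N\}$ is a disjoint union of dyadic blocks, at most one of each length. For blocks $I$ of a fixed length, averaging \eqref{signs} over signs gives $\sum_I\|\sum_{m\in I}v_m\|_2^2\lesssim2^{-cj}\|b\|_1$. There are $O(j)$ lengths, so
\[
\|U'\|_2^2\lesssim j^22^{-cj}\|b\|_1.
\]
If $n(L^{(j)})>N$, then $\sum_{Q\in\mathcal G}\one_{3Q}>N$ on $L$. Consequently
\[
\|U''\|_1\lesssim\sum_{n(L^{(j)})>N}|L|\le\frac1N\sum_{Q\in\mathcal G}|3Q|\lesssim\frac{2^{dj}}N\sum_{L}|L|\lesssim2^{-j}\|b\|_1.
\]

In general, for $m\ge0$ let $b^{(m)}$ be the sum of those $b_L$ with $2^{-m-1}|L|<\|b_L\|_1\le2^{-m}|L|$. Applying the previous case to $2^mb^{(m)}$, we get $U_jb^{(m)}\le U_m'+U_m''$ with
\[
\|U_m'\|_2^2\lesssim2^{-m}2^{-c_0j}\|b^{(m)}\|_1,\qquad\|U_m''\|_1\lesssim2^{-c_0j}\|b^{(m)}\|_1.
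\]
Summation in $m$ proves Proposition \ref{prop}. \qed

\subsection{Reduction to a kernel estimate}
For $t\le s$ let
\[
J_{s,t}(y,z):=\int\e^{\ii[P(x,y)-P(x,z)]}G^j_s(x-y)\overline{G^j_t(x-z)}\dd x.
\]
By \eqref{size}, $|J_{s,t}|\lesssim2^{-sd}$, and $J_{s,t}$ vanishes unless $|y-z|\le2^{s+1}$. Expanding the square of the $L^2$ norm shows that each of Lemmas \ref{lemS} and \ref{lemH} follows from the bound
\begin{equation}\label{schur}
\sup_{s,y}\ \sum_{t\le s}\int|J_{s,t}(y,z)||b_{t-j}(z)|\dd z\lesssim2^{-cj}.
\end{equation}
The cubes of $\mathcal L$ are disjoint, so for every measurable set $Z$,
\begin{equation}\label{mass}
\sum_{t\le s}\int_Z|b_{t-j}|\le\big|\{z:\operatorname{dist}(z,Z)\le\sqrt d\,2^{s-j}\}\big|.
\end{equation}
In particular, the total mass involved in \eqref{schur} is $O(2^{sd})$. The left side of \eqref{schur} is thus $O(1)$, and we may assume that $j$ is large.

\subsection{Proof of Lemma \ref{lemS}}
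Fix $s$ and $y$. Call $L\in\mathcal L$ \emph{relevant} if $s_L\le s-j$ and $L$ meets $\{|z-y|\le2^{s+1}\}$. Let $B$ be a ball of radius $O(2^s)$ centered at $y$ which contains $3L^{(j)}$ for every relevant $L$. For $1\le|\alpha|\le D$ define the polynomials
\[
\pi_\alpha(z):=\partial_x^\alpha\big[P(x,y)-P(x,z)\big]\big|_{x=z},
\]
and set
\[
N_t(z):=\max_\alpha2^{t|\alpha|}|\pi_\alpha(z)|,\qquad M_t:=\sup_BN_t.
\]
By \eqref{vdc} and \eqref{size}, $|J_{s,t}(y,z)|\lesssim2^{-sd}\eps^{-1}N_t(z)^{-1/D}$. The points where $N_t(z)>2^j$ therefore contribute $O(2^{-j/(2D)})$ to \eqref{schur}.

To treat the other points we need a lower bound for $M_t$. Let $L$ be a relevant cube of smallest size, and put $Q=L^{(j)}$ and $t_0=s_Q$. Taylor's formula at $x=z$ gives
\[
\big|\nabla_x[P(x,y)-P(x,z)]\big|\lesssim2^{-t_0}M_{t_0},\qquad x,z\in3Q.
\]
Markov's inequality in $z$ then yields $\Delta(Q)\lesssim M_{t_0}$. On the other hand, $\Delta(Q)>4^{j-1}$ by \eqref{growth}, because $L^{(1)}\in\mathcal H$. Since $M_{t+1}\ge2M_t$, we conclude that
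\[
M_t\gtrsim4^j2^{t-t_0},\qquad t_0\le t\le s.
\]

Fix such a $t$, and choose $\alpha$ with $M_t=2^{t|\alpha|}\|\pi_\alpha\|_{L^\infty(B)}$. Suppose that a relevant cube $L$ with $s_L=t-j$ contains a point where $N_t\le2^j$. By Markov's inequality on $B$,
\[
|\pi_\alpha|\lesssim\big(2^{-j}2^{t_0-t}+2^{-j}2^{t-s}\big)\|\pi_\alpha\|_{L^\infty(B)}\quad\text{on all of }L.
\]
By \eqref{sublevel}, the total measure of these cubes is
\[
\lesssim2^{sd}2^{-j/D}\big(2^{t_0-t}+2^{t-s}\big)^{1/D}.
\]
The sum of this over $t_0\le t\le s$ is $O(2^{sd}2^{-j/D})$. As $|J_{s,t}|\lesssim2^{-sd}$ and $\|b_L\|_1\le|L|$, this proves \eqref{schur}. \qed

\section{Proof of Lemma \ref{lemH}}\label{sec5}

For $\theta\in S^{d-1}$ and $0<\tau<1$ define
\[
w(\theta,\tau):=\int_{|\theta\cdot\xi|\le\tau|\xi|}|\widehat{K_0}(\xi)|^2\dd\xi.
\]
By Fubini's and Plancherel's theorems,
\begin{equation}\label{directions}
\int_{S^{d-1}}w(\theta,\tau)\dd\theta\lesssim\tau.
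\end{equation}
From now on $\tau:=\eps^{1/4}$. The following estimate is uniform both in the polynomial and in the ratio of the two scales.

\begin{lemma}\label{lemkey}
There is $0<c_1\le\frac14$ with the following property. Let $t\le s$, $y\ne z$ and $\theta=(z-y)/|z-y|$. For every real polynomial $q$ of degree at most $D$,
\[
2^{sd}\Big|\int\e^{\ii q(x)}K_s(x-y)\overline{H^j_t(x-z)}\dd x\Big|\lesssim w(\theta,\tau)^{1/2}+\eps^{c_1}\Big(1+\frac{2^t}{|y-z|}\Big).
\]
\end{lemma}

Let us deduce \eqref{schur}. The kernel $H_s^j(\cdot-y)$ is an average of differences $K_s(\cdot-y)-K_s(\cdot-\tilde y)$. It therefore suffices to prove \eqref{schur} with $J_{s,t}$ replaced by the integral in Lemma \ref{lemkey}, where the vertex $y$ is arbitrary and $q$ may depend on $z$. That integral is also $O(2^{-sd})$ and vanishes unless $|y-z|\le2^{s+1}$.

Put $\sigma=\eps^{c_1/2}$ and
\[
Z:=\{z:|z-y|\le\sigma2^s\}\cup\{z:0<|z-y|\le2^{s+1},\ w(\theta,\tau)>\tau^{1/2}\}.
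\]
Outside $Z$, the integral is $\lesssim2^{-sd}(\tau^{1/4}+\sigma)$, which is acceptable by \eqref{mass}.

Now let $z\in Z$ with $|z-y|>\sigma2^s$, and let $|z'-z|\le2\sqrt d\,2^{s-j}$. For large $j$, the direction $\theta'$ of $z'-y$ satisfies $|\theta'-\theta|\lesssim2^{-j}/\sigma$, so that $|\theta'-\theta|\le\tau$. Hence $w(\theta',2\tau)>\tau^{1/2}$. By \eqref{directions}, such directions form a set of measure $O(\tau^{1/2})$. The right side of \eqref{mass} is therefore $\lesssim(\sigma+\tau^{1/2})2^{sd}$, and \eqref{schur} follows. Lemma \ref{lemH} is proved up to Lemma \ref{lemkey}.

\subsection{Proof of Lemma \ref{lemkey}}
By dilation and translation we may assume $t=0$, $s\ge0$ and $z=0$. Set
\begin{equation}\label{field}
\kappa:=\frac1{|y|},\qquad X:=\kappa(x-y)\cdot\nabla=\theta\cdot\nabla+\kappa\,x\cdot\nabla,\qquad N:=\sup_{|x|\le1}|Xq|.
\end{equation}
Thus $X$ differentiates along the rays from $y$. The left side in the lemma is always $O(1)$, so we may assume $|y|\ge\eps$. When $N$ is large we use the next lemma, whose proof is postponed to Subsection \ref{ssrays}.

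\begin{lemma}\label{lemrays}
Let $a_1,a_2$ be homogeneous of degree zero and bounded by $1$. Let $\Psi$ be supported in the unit ball, with $\|\Psi\|_{C^1}\lesssim1$. If $N\ge1$, then
\[
\Big|\int\e^{\ii q(x)}a_1(x-y)a_2(x)\Psi(x)\dd x\Big|\lesssim(1+\kappa)N^{-c}.
\]
\end{lemma}

\smallskip\noindent\emph{The case $N>\eps^{-1/2}$.}
The kernel $H_0^j$ is an average of differences $K_0-K_0(\cdot-z')$ with $|z'|\le\eps/2$. Moving the origin to $z'$ changes $\kappa$ and $N$ by bounded factors. We apply Lemma \ref{lemrays} to each term, with $a_1=\Omega$, $a_2=\overline\Omega$ and $\Psi$ the product of the two radial cutoffs. This gives the bound $(1+\kappa)\eps^{c/2}$.

\smallskip\noindent\emph{The case $N\le\eps^{-1/2}$.}
Let $\chi$ be a smooth cutoff which equals $1$ on the unit ball and is supported in $|x|\le2$. We must estimate the inner product $\la F,H_0^j\ra$, where
\[
F(x):=2^{sd}\chi(x)\e^{\ii q(x)}K_s(x-y).
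\]
The field $X$ annihilates $\Omega(x-y)$. Therefore
\[
\|F\|_2\lesssim1,\qquad\|XF\|_2\lesssim N+1+\kappa.
\]
Let $\Gamma=\{\xi:|\theta\cdot\xi|\le\tau|\xi|\}$, and decompose $H_0^j=H'+\theta\cdot\nabla H''$ with
\[
\widehat{H'}=\one_\Gamma\widehat{H_0^j},\qquad\widehat{H''}=m\widehat{K_0},\qquad m(\xi)=\one_{\Gamma^c}(\xi)\frac{1-\widehat\varphi(\eps\xi)}{\ii\,\theta\cdot\xi}.
\]
By Plancherel's theorem, $|\la F,H'\ra|\lesssim w(\theta,\tau)^{1/2}$.

The set $\Gamma$ is a cone, so $m$ is smooth along rays, and
\[
|m|+|\xi\cdot\nabla m|\lesssim\eps/\tau.
\]
Both $K_0$ and $x\cdot\nabla K_0$ are bounded and supported in the unit ball. Since $x\cdot\nabla$ corresponds to $-d-\xi\cdot\nabla$ under the Fourier transform, it follows that
\[
\|H''\|_2+\|x\cdot\nabla H''\|_2\lesssim\eps/\tau.
\]
In particular $XH''\in L^2$. As $F$ has compact support away from $y$, we may integrate by parts in polar coordinates centered at $y$. Using \eqref{field} and $\operatorname{div}X=\kappa d$, we get
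\[
\la F,\theta\cdot\nabla H''\ra=-\la XF+\kappa d\,F,H''\ra-\kappa\la F,x\cdot\nabla H''\ra.
\]
The right side is $\lesssim\eps^{3/4}(N+1+\kappa)\lesssim\eps^{1/4}(1+\kappa)$. This completes the proof. \qed

\subsection{Proof of Lemma \ref{lemrays}}\label{ssrays}
Set $h=N^{-2/5}$. We may assume $(1+\kappa)h\le\frac1{10}$, since otherwise the claim is trivial.

Write $x=x_1\theta+\rho\omega$, where $\rho>0$ and $\omega$ is a unit vector orthogonal to $\theta$. For fixed $\omega$, introduce on this half-plane the coordinates
\[
u=\frac{x_1}\rho,\qquad v=\frac{1+\kappa x_1}\rho,\qquad\text{so that}\qquad\frac1\rho=v-\kappa u.
\]
Recall that $y=-\theta/\kappa$. Hence $a_2(x)$ is a function of $u$ alone, and $a_1(x-y)$ is a function of $v$ alone. A direct computation gives
\[
\dd x=\rho^{d+1}\dd u\dd v\dd\omega,\qquad\partial_u=\rho X,\qquad\partial_v=-\rho\,x\cdot\nabla,
\]
where $\dd\omega$ is counting measure if $d=2$. Since $x\cdot\nabla\rho=\rho$, we obtain
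\[
\partial_v\partial_uq=-\rho^2(1+x\cdot\nabla)Xq=:\pi(x).
\]

Now $\rho^2=|x|^2-x_1^2$, so $\pi$ is a polynomial in $x$ of degree at most $D+2$. The operator $1+x\cdot\nabla$ multiplies a homogeneous polynomial of degree $k$ by $k+1$. The linear map $Xq\mapsto\pi$ is therefore injective, and it does not involve $\kappa$. It follows that
\begin{equation}\label{pinorm}
\sup_{|x|\le2}|\pi|\approx N.
\end{equation}

Partition the $(u,v)$-plane into squares of side $h$, and consider a square $\Sigma$ which meets the region $|x|\le1$. On $\Sigma$, the quantity $1/\rho$ varies by at most $(1+\kappa)h\le\frac1{10}$. Hence $|x|\le2$ on $\Sigma$, and $\rho$ is constant there up to a factor $1+O((1+\kappa)h)$.

Let $\lambda$ be a value of $\pi$ of largest modulus on the closure of $\Sigma$. By \eqref{pinorm} and the formulas for $\partial_u$ and $\partial_v$, we have $\pi=\lambda+O((1+\kappa)Nh)$ on $\Sigma$. Integrating in $u$ and $v$ gives
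\[
q=q_1(u)+q_2(v)+\lambda uv+O\big((1+\kappa)Nh^3\big)\quad\text{on }\Sigma,
\]
for some real functions $q_1,q_2$. Likewise, $\Psi\rho^{d+1}$ is constant on $\Sigma$ up to an error $O((1+\kappa)h\rho^{d+1})$.

For functions $\beta_1,\beta_2$ bounded by $1$, Plancherel's theorem gives
\[
\Big|\iint_\Sigma\e^{\ii\lambda uv}\beta_1(u)\beta_2(v)\dd u\dd v\Big|\lesssim h^2\min\{1,(h^2|\lambda|)^{-1/2}\}.
\]
We apply this with $\beta_1=a_2\e^{\ii q_1}$ and $\beta_2=a_1\e^{\ii q_2}$. We then sum over $\Sigma$ and integrate in $\omega$, using $|\lambda|\ge|\pi|$ on $\Sigma$ and $Nh^3=N^{-1/5}\ge h$. The integral in the lemma is thus
\[
\lesssim\int_{|x|\le2}\min\{1,(h^2|\pi(x)|)^{-1/2}\}\dd x+(1+\kappa)N^{-1/5}.
\]
Where $|\pi|\ge N^{9/10}$, the integrand is at most $N^{-1/20}$. By \eqref{sublevel} and \eqref{pinorm}, the remaining set has measure $\lesssim N^{-1/(10(D+2))}$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec6}

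Assume $|\Omega|\le1$. In this section constants may also depend on $p$. For $d=1$ and the kernel $1/x$, the maximally truncated polynomial Carleson operator is bounded on $L^p(\R)$ \cite{Lie,ZK}. The restriction of a polynomial to a line is a polynomial of no larger degree. The method of rotations therefore gives
\begin{equation}\label{carleson}
\|\mathcal C_\Omega g\|_p\lesssim\|g\|_p.
\end{equation}
This is the only place where we use that $\Omega$ is odd.

For a kernel $G$ write $G[q](y)=\int\e^{\ii q(x)}G(x-y)g(x)\dd x$. Fix $\mu_0\in\mathbb Z$, and for $Q\in\mathcal D$ set
\[
\mathcal C_Q(y):=\one_Q(y)\sup_q\sup_{\mu_0\le\mu<\nu\le s_Q}\Big|\sum_{\mu<s\le\nu}K_s[q](y)\Big|,
\]
with $\mathcal C_Q=0$ if $s_Q\le\mu_0$. With $\mathcal Q(Q_0)$ as in \eqref{stop}, we will show that
\begin{equation}\label{iter2}
\la|f|,\mathcal C_{Q_0}\ra\le C|Q_0|\la f\ra_{1,Q_0}\la g\ra_{p,3Q_0}+\sum_{L\in\mathcal Q(Q_0)}\la|f|,\mathcal C_L\ra.
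\end{equation}
As in Section \ref{sec3}, iteration and monotone convergence then give the sparse bound for smooth truncations. Sharp truncations differ from smooth ones by $O(\mathrm Mg)$, which is acceptable by (b).

Normalize both averages to be $1$, and assume that $g$ is supported in $3Q_0$. Outside the cubes of $\mathcal Q(Q_0)$ we have $|f|\lesssim1$ almost everywhere. That part of $Q_0$ contributes $\lesssim\int_{Q_0}\mathcal C_\Omega g\lesssim|Q_0|$, by \eqref{carleson}.

On a cube $L\in\mathcal Q(Q_0)$ we have $\mathcal C_{Q_0}\le\mathcal C_L+A_L$, where
\[
A_L:=\sup_q\sup_I\Big|\sum_{j\in I}K_{s_L+j}[q]\Big|\le\mathcal C_\Omega g
\]
and $I$ runs over the subintervals of $I_L:=\{1,\dots,s_{Q_0}-s_L\}$. Define $A_L^S$ in the same way, with $S^j_{s_L+j}$ in place of $K_{s_L+j}$. Then
\[
|A_L-A_L^S|\le E_L:=\sum_{j\in I_L}\sup_q\big|H^j_{s_L+j}[q]\big|.
\]
By \eqref{size} and the stopping condition, the oscillation of $A_L^S$ on $L$ is
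\[
\lesssim\sum_{j\in I_L}2^{-j}2^{j/(2D)}\la g\ra_{1,3L^{(j)}}\lesssim1.
\]
Hence $A_L\le E_L+C+\la A_L+E_L\ra_{1,L}$ on $L$. Since $\la f\ra_{1,L}\lesssim1$, we obtain
\[
\sum_L\int_L|f|A_L\lesssim|Q_0|+\int_{Q_0}\mathcal C_\Omega g+\sum_L\int_L(1+|f|)E_L.
\]

It remains to bound the last sum. Fix $j$, and restrict to finitely many cubes $L$ with $j\in I_L$. Choose a measurable polynomial $q=P(\cdot,y)$ which attains the $j$-th supremum in $E_L(y)$ up to a factor $2$. The $j$-th term is then $\lesssim|\int g\,\mathsf G_j^Hb|$, for an admissible function $b$ whose modulus on these cubes is a constant multiple of $1+|f|$.

The function $\mathsf G^H_jb$ is supported in $3Q_0$, so Lemma \ref{lemH} gives $\|\mathsf G_j^Hb\|_1\lesssim2^{-cj/2}|Q_0|$. By \eqref{size} and Lemma \ref{leminterp}, the $j$-th term is $\lesssim2^{-cj/(2p')}|Q_0|$. Summing in $j$ proves \eqref{iter2}.

Finally, let $T$ be a truncation of $T_{P,\Omega}$, with $P$ as in the second assertion of the theorem. Then $|\la Tf,g\ra|\le\la|f|,\mathcal C_\Omega\overline g\ra$, and the weak type bound follows from \cite[Appendix B]{CCDO}. \qed

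\begin{thebibliography}{99}

\bibitem{CC} S. Chanillo and M. Christ, \emph{Weak $(1,1)$ bounds for oscillatory singular integrals}, Duke Math. J. \textbf{55} (1987), 141--155.

\bibitem{CSS} S. S. Choudhary, S. Shrivastava, and K. Shuin, \emph{Sparse bounds for maximal oscillatory rough singular integral operators}, preprint (2023).

\bibitem{CR} M. Christ and J. L. Rubio de Francia, \emph{Weak type $(1,1)$ bounds for rough operators. II}, Invent. Math. \textbf{93} (1988), 225--237.

\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio, and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE \textbf{10} (2017), 1255--1284.

\bibitem{DHL} F. Di Plinio, T. Hyt\"onen, and K. Li, \emph{Sparse bounds for maximal rough singular integrals via the Fourier transform}, Ann. Inst. Fourier \textbf{70} (2020).

\bibitem{DL} Y. Ding and X. Lai, \emph{Weak type $(1,1)$ bound criterion for singular integrals with rough kernel and its applications}, Trans. Amer. Math. Soc. \textbf{371} (2019).

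\bibitem{FN} D. Frey and Z. Nieraeth, \emph{Weak and strong type $A_1$--$A_\infty$ estimates for sparsely dominated operators}, J. Geom. Anal. \textbf{29} (2019).

\bibitem{Hof} S. Hofmann, \emph{Weak $(1,1)$ boundedness of singular integrals with nonsmooth kernel}, Proc. Amer. Math. Soc. \textbf{103} (1988), 260--264.

\bibitem{JL} Y. Jiang and S. Lu, \emph{Oscillatory singular integrals with rough kernel}, in: Harmonic Analysis in China, Kluwer, 1995.

\bibitem{KL} B. Krause and M. T. Lacey, \emph{Sparse bounds for maximally truncated oscillatory singular integrals}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{20} (2020).

\bibitem{LS} M. T. Lacey and S. Spencer, \emph{Sparse bounds for oscillatory and random singular integrals}, New York J. Math. \textbf{23} (2017), 119--131.

\bibitem{Lai} X. Lai, \emph{Weak $(1,1)$ estimate for maximal truncated rough singular integral operator}, preprint (2025).

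\bibitem{LX} X. Lai and L. Xu, \emph{Weak type $(1,1)$ bound criterion for maximal truncated singular integral operators with rough kernels}, preprint arXiv:2610.15820.

\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. \textbf{37} (2019), 225--265.

\bibitem{Lie} V. Lie, \emph{The polynomial Carleson operator}, Ann. of Math. \textbf{192} (2020), 47--163.

\bibitem{LZ} S. Lu and Y. Zhang, \emph{Criterion on $L^p$-boundedness for a class of oscillatory singular integrals with rough kernels}, Rev. Mat. Iberoamericana \textbf{8} (1992), 201--219.

\bibitem{RS} F. Ricci and E. M. Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals. I. Oscillatory integrals}, J. Funct. Anal. \textbf{73} (1987), 179--194.

\bibitem{Sato} S. Sato, \emph{Weighted weak type $(1,1)$ estimates for oscillatory singular integrals}, Studia Math. \textbf{141} (2000), 1--24.

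\bibitem{Seeger} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Oscillatory integrals related to Carleson's theorem}, Math. Res. Lett. \textbf{8} (2001), 789--800.

\bibitem{WZ} M. Weiss and A. Zygmund, \emph{An example in the theory of singular integrals}, Studia Math. \textbf{26} (1965), 101--111.

\bibitem{Wu} Y. Wu, \emph{Sparse bounds for maximal rough singular integrals}, preprint arXiv:2609.03751.

\bibitem{ZK} P. Zorin-Kranich, \emph{Maximal polynomial modulations of singular integrals}, Adv. Math. \textbf{386} (2021), 107832.

\end{thebibliography}
\end{document}
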